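\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\co}{\colon}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ovr}{\overrightarrow}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Distance differences determine the metric]
{A short proof that distance differences determine a Riemannian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S.~Ivanov proved that the distance difference representation of a complete
Riemannian manifold, observed on any nonempty open set, is a locally
bi-Lipschitz embedding, and that the image of an open region determines the
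metric of that region. We give short proofs of both theorems in full generality.
They use the triangle inequality, the inverse function theorem and textbook
properties of the cut locus; curvature plays no role.
In a separate section we recover the uniform bi-Lipschitz bound and the
stability under bounded geometry, the latter with H\"older exponent~$1/3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an inverse problem posed by M.~Lassas and
T.~Saksala \cite{LS} and solved in general by S.~Ivanov \cite{I1}.
Throughout, a \emph{manifold} is a smooth, complete, connected Riemannian
manifold without boundary, of dimension $n\ge2$.
A point $x$ of a manifold $M=(M,g)$ with distance $d$ has a
\emph{distance difference function}
$$
 D_x(y,z)=d(x,y)-d(x,z).
$$
Given an observation domain $F\subset M$ and an open set $U\subset M$,
one wants to recover $(U,g)$ from the unlabeled family of the functions
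$D_x|_{F\times F}$, $x\in U$.

One may think of $x$ as the source of an earthquake and of $F$ as an array of
seismometers. Nobody knows when the earthquake began, so only the delays between
its arrivals at different receivers carry information.
These delays are the values of~$D_x$.

\subsection*{Definitions and statement of the results}
The \emph{distance difference representation} is the map
$$
 \D_F\co M\to\C(F\times F),\qquad \D_F(x)=D_x|_{F\times F},
$$
where continuous functions are compared in the sup-norm.
Thus $\|\D_F(x)-\D_F(y)\|$ is the oscillation of $d(x,\cdot)-d(y,\cdot)$ on~$F$,
which is at most $2d(x,y)$.
Our purpose is to give simple proofs of the two theorems of~\cite{I1}.

\begin{theorem}[{\cite[Theorem 1.1]{I1}}]\label{t:inverse}
If a subset $F$ of a manifold $M$ has an interior point, then $\D_F$ is a
homeomorphism from $M$ to $\D_F(M)$ with a locally Lipschitz inverse.
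\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{I1}}]\label{t:metric}
Let $F$ be a common nonempty open subset of $n$-dimensional manifolds $(M,g)$ and
$(M',g')$, inheriting the same topology from both.
Denote the two representations by $\D_F$ and $\D'_F$.
If open sets $U\subset M$ and $U'\subset M'$ satisfy $\D_F(U)=\D'_F(U')$, then
$$
 \phi=(\D'_F)^{-1}\circ\D_F|_U\co U\to U'
$$
is a diffeomorphism and $\phi^*g'=g$.
\end{theorem}

In \cite{I1} the two smooth structures on $F$ are also required to agree.
We do not need this.

For compact $M$, the homeomorphism property and the determination of the whole
manifold go back to \cite{LS}; the latter is obtained there from the theory of
projectively equivalent metrics.
In \cite{I1}, Theorem~\ref{t:inverse} is derived from Toponogov's theorem,
a H\"older estimate for $\D_F^{-1}$, and a quantitative extension theorem for
minimizing geodesics. Theorem~\ref{t:metric} is then proved by recovering
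$g|_F$, showing that $\phi$ preserves a family of geodesics, computing its
dilation along them, and applying the theorems of Rademacher and Myers--Steenrod.
The later paper \cite{I2}, on manifolds with boundary, has a shorter computation
of the dilation but takes the bi-Lipschitz property from~\cite{I1}.
Other proofs are available in more restrictive settings: for simple manifolds
observed from the whole boundary \cite{ILS}, and for distances in place of
their differences \cite[Proposition 1.2]{ISTU}.

Our proofs rest on two observations. First, each $x\in M$ is located by just two
values of $D_x$. One fixes a geodesic through $x$, and the other is strictly
monotone along this geodesic. This makes $\D_F^{-1}$ continuous, whether or not
$M$ is compact. Second, the unknown starting time only translates the gradients
of the distance functions by a common vector. So an ellipsoid and a translate of
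another one share an open piece. They must then coincide, center included,
and this says that $d\phi$ is an isometry.

Several ingredients are borrowed. Distance differences are used as coordinates,
and to detect the continuation of a geodesic, in \cite{LS}.
A strict triangle inequality orders the points of a geodesic in
\cite[Lemma 6.3]{I1}. Recovering a quadric from a piece of it is a familiar step
for distance representations \cite{KKL}, and variants of it occur in \cite{I1,I2}.
Our use of it is closest to the recovery of a conformal Lorentzian structure from
light cones by Kurylev, Lassas and Uhlmann \cite{KLU}, the space-time here being
$(\R\times M,-dt^2+g)$.

The comparison geometry in \cite{I1} also yields uniform statements.
These have short proofs as well. Let $\mathcal M=\mathcal M(n,D,K,i_0)$ consist of
the $n$-dimensional manifolds with diameter at most $D$, sectional curvature
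in $[-K,K]$ and injectivity radius at least $i_0$, where $D,K,i_0>0$.

\begin{proposition}\label{p:uniform}
For every $\rho_0>0$ there is $C=C(n,D,K,i_0,\rho_0)$ with the following properties.
Let $M\in\mathcal M$ and let $F\subset M$ contain a ball of radius $\rho_0$.
\begin{enumerate}
\item For all $x,y\in M$ we have $d(x,y)\le C\|\D_F(x)-\D_F(y)\|$.
\item If $F$ is a common open subset of $M$ and $M'\in\mathcal M$, on which
their topologies, smooth structures and metric tensors agree, then
$$
 d_{GH}(M,M')\le C\,d_H\bigl(\D_F(M),\D'_F(M')\bigr)^{1/3}.
$$
\end{enumerate}
\end{proposition}

Here $d_H$ and $d_{GH}$ are the Hausdorff and Gromov--Hausdorff distances.
Part (1) is \cite[Corollary 1.2]{I1}, and part (2) adds a rate to
\cite[Proposition 6.4]{I1}. For distances in place of differences, a constructive
reconstruction with H\"older error is given in \cite{FILLN}.
We do not treat manifolds with boundary or non-smooth metrics.

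\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains three elementary lemmas.
Theorems \ref{t:inverse} and \ref{t:metric} are proved in Sections
\ref{sec:inverse} and \ref{sec:metric}.
Section~\ref{sec:uniform}, which is not needed for the theorems,
proves Proposition~\ref{p:uniform}. No result of \cite{I1} or \cite{LS} is assumed.

\section{Distance functions}
\label{sec:prelim}

We write $|xy|=d(x,y)$. Geodesics have unit speed, $[xy]$ is a minimizing
geodesic from $x$ to $y$, and $\ovr{xy}$ is its initial velocity, a point of the
unit sphere $S_xM\subset T_xM$.

\begin{lemma}\label{l:monotone}
Let $\ga\co\R\to M$ be a geodesic, not necessarily minimizing, and let $z\in M$.
The function $b(t)=d(z,\ga(t))-t$ is $2$-Lipschitz and non-increasing.
It is strictly decreasing if $z\notin\ga(\R)$.
\end{lemma}

\begin{proof}
The first claim is the triangle inequality. If $b(s)=b(t)$ with $s<t$, then
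$[z\ga(s)]$ followed by $\ga|_{[s,t]}$ is a shortest path. It is therefore a
geodesic, and $z\in\ga(\R)$.
\end{proof}

\begin{lemma}\label{l:sphere}
If a polynomial on $\R^n$, $n\ge2$, vanishes on a subset of positive measure of
the unit sphere, then it vanishes on the whole sphere.
\end{lemma}

\begin{proof}
Its restriction to the sphere is real-analytic, and the sphere is connected.
\end{proof}

Let $\Omega_x$ be the set of points of $M\setminus\{x\}$ that are not cut points
of~$x$. We use the following textbook facts, see \cite[Ch.~III, \S4]{Sa}.
The set $\Omega_x$ is open and dense. The map $z\mapsto|xz|\,\ovr{xz}$ is a
diffeomorphism from $\Omega_x$ onto an open subset of $T_xM$; in particular,
$z\mapsto\ovr{xz}$ is an open map from $\Omega_x$ to $S_xM$.
If $z\in\Omega_x$, then $x\in\Omega_z$, so $d(\cdot,z)$ is smooth near $x$,
and its gradient at $x$ is $-\ovr{xz}$.

\begin{lemma}[cf.\ \cite{LS}]\label{l:chart}
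Every nonempty open set $V\subset\Omega_x$ contains points $z_0,\dots,z_n$ such that
$H(y)=\bigl(D_y(z_j,z_0)\bigr)_{j=1}^n$ is a smooth chart near~$x$.
\end{lemma}

\begin{proof}
The vectors $\ovr{xz}$, $z\in V$, fill an open subset of $S_xM$. By
Lemma~\ref{l:sphere} it lies in no affine hyperplane, so it contains affinely
independent vectors $\ovr{xz_0},\dots,\ovr{xz_n}$.
The components of $H$ are smooth near $x$, and their gradients
$\ovr{xz_0}-\ovr{xz_j}$ at $x$ form a basis. Apply the inverse function theorem.
\end{proof}

\section{Invertibility of $\D_F$}
\label{sec:inverse}

Let $F\subset M$ have an interior point.

\begin{proposition}\label{p:three}
For every $x\in M$ there are $p,q,z\in F$ such that any sequence $y_k\in M$ with
$$
 D_{y_k}(q,p)\to D_x(q,p)\qquad\text{and}\qquad D_{y_k}(z,p)\to D_x(z,p)
$$
converges to $x$.
\end{proposition}

\begin{proof}
Take $q\ne x$ in the interior of $F$, and $p\in F$ on $[qx]$ strictly between $q$
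and~$x$. Extend $[qx]$ to a geodesic $\ga\co\R\to M$ with $\ga(0)=p$ and
$\ga(L)=x$, where $L=|px|>0$. Since $n\ge2$, the set $\ga(\R)$ has measure zero,
and we can take $z\in F\setminus\ga(\R)$.

Write $y_k=\ga_k(L_k)$, where $L_k=|py_k|$ and $\ga_k\co\R\to M$ is a geodesic
with $\ga_k(0)=p$. Put
$$
 b(t)=d(z,\ga(t))-t,\qquad b_k(t)=d(z,\ga_k(t))-t .
$$
By Lemma~\ref{l:monotone}, $b$ is strictly decreasing.
The second hypothesis says that $b_k(L_k)\to b(L)$.
As $b_k(0)=b(0)>b(L)$ and the $b_k$ are $2$-Lipschitz, there is $\ep>0$ such that
$L_k\ge\ep$ for all large~$k$.

We first show that the directions converge. Lemma~\ref{l:monotone} for $q$ and
$\ga_k$, together with the first hypothesis, gives
$$
 |qp|\ \ge\ d(q,\ga_k(\ep))-\ep\ \ge\ D_{y_k}(q,p)\ \longrightarrow\ |qp| .
$$
Hence every subsequential limit $\sigma$ of the $\ga_k$ satisfies
$d(q,\sigma(\ep))=|qp|+\ep$. So the arc of $\ga$ from $q$ to $p$ followed by
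$\sigma|_{[0,\ep]}$ is a shortest path. It has no corner, whence $\sigma=\ga$.
Since $S_pM$ is compact, $\dot\ga_k(0)\to\dot\ga(0)$.
In particular $b_k\to b$ pointwise.

Now let $\eta>0$. We have $b(L-\eta)>b(L)>b(L+\eta)$, so for large $k$
$$
 b_k(L-\eta)>b_k(L_k)>b_k(L+\eta).
$$
As $b_k$ is non-increasing, $|L_k-L|<\eta$. Thus $L_k\to L$ and
$y_k=\ga_k(L_k)\to\ga(L)=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inverse}]
Proposition~\ref{p:three} shows that the continuous map $\D_F$ is injective
(take a constant sequence) and that its inverse is continuous.
Given $x\in M$, take a chart $H$ from Lemma~\ref{l:chart} with all $z_j\in F$.
Its inverse is smooth, so there are a neighborhood $W$ of $x$ and a constant $C$ with
$$
 |y_1y_2|\le C\,\|H(y_1)-H(y_2)\|_\infty\le C\,\|\D_F(y_1)-\D_F(y_2)\|,
 \qquad y_1,y_2\in W.
$$
Thus $\D_F^{-1}$ is Lipschitz on $\D_F(W)$. This set is a neighborhood of $\D_F(x)$
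in $\D_F(M)$ because $\D_F^{-1}$ is continuous.
\end{proof}

\section{Determination of the metric}
\label{sec:metric}

\begin{proof}[Proof of Theorem \ref{t:metric}]
Objects belonging to $M'$ carry a prime. By Theorem~\ref{t:inverse},
$\phi$ is a homeomorphism. Its definition means that, for some function
$\tau\co U\to\R$,
\be\label{e:tau}
 d'(\phi(y),z)=d(y,z)+\tau(y),\qquad y\in U,\ z\in F.
\ee
Fix $x\in U$ and put $x'=\phi(x)$. The set $V=F\cap\Omega_x\cap\Omega'_{x'}$ is the
intersection of two open dense subsets of $F$, so it is nonempty and open in both
manifolds.

Lemma~\ref{l:chart} gives a chart $H'$ near $x'$ built from points
$z_0,\dots,z_n\in V$. By \eqref{e:tau}, the components of $H'\circ\phi$ are the
functions $d(\cdot,z_j)-d(\cdot,z_0)$, which are smooth near~$x$.
Since $\phi$ is continuous, it follows that $\phi$ is smooth near~$x$.
The point $x$ is arbitrary and the same argument applies to $\phi^{-1}$,
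so $\phi$ is a diffeomorphism.
By \eqref{e:tau} with $z=z_0$, the function $\tau$ is smooth near~$x$.

Let $w$ be the gradient of $\tau$ at $x$, and let $A\co T_{x'}M'\to T_xM$ be the
adjoint of $d_x\phi$. Taking gradients at $x$ in \eqref{e:tau}, we get
$$
 A\bigl(\ovr{x'z}\bigr)+w=\ovr{xz},\qquad z\in V.
$$
Therefore
$$
 |A\xi+w|^2=1
$$
for all $\xi$ in a nonempty open subset of $S_{x'}M'$, and then for all
$\xi\in S_{x'}M'$ by Lemma~\ref{l:sphere}. Comparing $\xi$ with $-\xi$ gives
$\langle A\xi,w\rangle=0$. As $A$ is onto, $w=0$. So $|A\xi|=1$ for every unit
vector~$\xi$. Hence $A$ is a linear isometry, and so is its adjoint $d_x\phi$.
\end{proof}

\section{Uniform estimates}
\label{sec:uniform}

It remains to prove Proposition~\ref{p:uniform}. Let $F$ contain the ball
$B_{\rho_0}(o)$ and put
$$
 r=\tfrac1{100}\min\{\rho_0,i_0,K^{-1/2}\}.
$$
Positive constants $c,C$, which may change from line to line, and the constants
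in $O(\cdot)$ depend only on $n,D,K,i_0,\rho_0$.
Our use of Toponogov's theorem and of the measure of a set of directions follows
\cite[Sections 2 and 5]{I1}. The extension theorem of
\cite[Sections 3 and 4]{I1} is replaced by Lemma~\ref{l:variation};
estimates of a similar kind appear in \cite{FILLN}.

\subsection{Distance comparison estimates}
We need the classical comparison theorems \cite[Ch.~IV]{Sa} in the following form.
By the Rauch and Hessian comparison theorems, $\exp_x^{-1}$ is $C$-bi-Lipschitz on
$B_{10r}(x)$, and the Hessian of $d(x,\cdot)$ has norm at most $C$ on
$B_{10r}(x)\setminus B_{r/2}(x)$. By Bishop's theorem, the Jacobian of $\exp_x$ is
at most $C$ along minimizing geodesics. By Toponogov's theorem, if $[px]$ and $[py]$
form an angle $\alpha=\angle xpy$, then $|xy|$ is at most the third side $\ell$ of
the same hinge in the plane of curvature $-K$. Consequently
\begin{gather}
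 |xy|\le C\alpha+\bigl||px|-|py|\bigr|, \label{e:thin}\\
 |px|+|py|-|xy|\ge c(\pi-\alpha)^2\qquad\text{if } |px|,|py|\ge r. \label{e:corner}
\end{gather}
For \eqref{e:thin}, join the ends of the model hinge by a circular arc and a radial
segment. For \eqref{e:corner}, shorten both sides to length $r$, which does not
increase the left-hand side, and use
$\sinh(\sqrt K\,\ell/2)=\sinh(\sqrt K\,r)\sin(\alpha/2)$.

For a pair $p,q$ with $|pq|=r$, define the \emph{excess}
$$
 e(x)=|qp|+|px|-|qx|=r-D_x(q,p).
$$
If $|px|\ge r$, then by \eqref{e:corner} the angle between $\ovr{px}$ and
$-\ovr{pq}$ is at most $C\sqrt{e(x)}$. Hence
\be\label{e:angle}
 \angle xpy\le C\sqrt{e(x)+e(y)}\qquad\text{if } |px|,|py|\ge r.
\ee

\begin{lemma}\label{l:variation}
Let $|pq|=r$, $|px|\ge2r$ and $e(x)\le s\le r/10$. If $y=\exp_xv$ with $|v|\le s$, then
$$
 |py|-|px|=-\langle v,\ovr{xp}\rangle+O(s^{3/2}).
$$
\end{lemma}

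\begin{proof}
Take $a\in[px]$ and $b\in[py]$ with $|ax|=|by|=r$. Since $e(y)\le3s$,
\eqref{e:angle} and \eqref{e:thin} give $|ab|\le C\sqrt s$.
So $\ovr{xb}$ is within $C\sqrt s$ of $\ovr{xa}=\ovr{xp}$.
By the triangle inequality,
$$
 |by|-|bx|\ \le\ |py|-|px|\ \le\ |ay|-|ax|.
$$
By the Hessian bound, the outer terms are $-\langle v,\ovr{xb}\rangle+O(s^2)$ and
$-\langle v,\ovr{xa}\rangle+O(s^2)$.
\end{proof}

For $x\in M$, let $Q_x$ be a closed ball of radius $r$, centered at $o$ if
$|ox|\ge5r$ and at a point at distance $10r$ from $o$ otherwise.
Let $\Sigma_x\subset S_xM$ be the compact set of initial velocities of minimizing
geodesics from $x$ to points of~$Q_x$. For each $\xi\in\Sigma_x$ fix such a geodesic.
Call its endpoint $q_\xi$, and let $p_\xi$ be its point at distance $r$ from~$q_\xi$.
Then $p_\xi,q_\xi\in B_{13r}(o)$, $|xp_\xi|\ge3r$, and $e(x)=0$ for this pair.

\begin{lemma}\label{l:norming}
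Every polynomial $P$ of degree at most $2$ on $T_xM$ satisfies
$\max_{S_xM}|P|\le C\max_{\Sigma_x}|P|$. In particular,
\be\label{e:linear}
 |v|\le C\max_{\xi\in\Sigma_x}|\langle v,\xi-\zeta\rangle|
 \qquad\text{for all } v,\zeta\in T_xM.
\ee
\end{lemma}

\begin{proof}
The volume of $Q_x$ is at least $c$, so by Bishop's theorem the measure of
$\Sigma_x$ is at least a constant $c_1>0$. If the claim failed, there would be
polynomials $P_k$ of degree at most $2$ with $\max_{S^{n-1}}|P_k|=1$ and
$|P_k|\le1/k$ on subsets of $S^{n-1}$ of measure at least~$c_1$.
Their restrictions to $S^{n-1}$ lie in a finite-dimensional space, so a subsequence
converges uniformly on $S^{n-1}$ to a polynomial $P$ with $\max_{S^{n-1}}|P|=1$.
For each $\ep>0$ the set $\{|P|\le\ep\}\subset S^{n-1}$ has measure at least $c_1$,
hence so does $\{P=0\}$. This contradicts Lemma~\ref{l:sphere}.
\end{proof}

\subsection{The bi-Lipschitz constant}
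We prove part (1). Let $s=|xy|$ and $\de=\|\D_F(x)-\D_F(y)\|$.
Suppose first that $s\le r/10$, and write $y=\exp_xv$ with $|v|=s$.
Lemma~\ref{l:variation} for the pairs $p_\xi,q_\xi$ gives
$|\langle v,\xi-\zeta\rangle|\le\de+Cs^{3/2}$ for all $\xi,\zeta\in\Sigma_x$.
By \eqref{e:linear}, $s\le C(\de+s^{3/2})$. So there is a constant $s_0>0$ such that
$s\le C\de$ whenever $s\le s_0$.

Now let $s>s_0$. Since $s\le D$, it suffices to show that $\de\ge c$.
We may assume that $\de\le r$ and, by symmetry, that $|oy|\ge|ox|$.
Take $p=p_\xi$ and $q=q_\xi$ for some $\xi\in\Sigma_x$.
Then $|py|\ge|px|-\de$ and $e(y)\le\de$. By \eqref{e:angle} and \eqref{e:thin},
the point of $[py]$ at distance $|px|-\de$ from $p$ is within $C\sqrt\de$ of~$x$.
Hence the function
$$
 E(z)=|zx|+|xy|-|zy|
$$
is $O(\sqrt\de)$ at $p$, and then on all of $F$, where its oscillation is~$\de$.
Let $y_0\in[xy]$ satisfy $|xy_0|=s_0$. The triangle inequality gives
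$0\le|zx|+s_0-|zy_0|\le E(z)$, so $\|\D_F(x)-\D_F(y_0)\|\le C\sqrt\de$.
The first case, applied to $x$ and $y_0$, yields $s_0\le C\sqrt\de$. \qed

\subsection{Stability}
We prove part (2) by repeating the argument of Section~\ref{sec:metric} with
finite differences. As the metric tensors agree on $F$, the set $B_{\rho_0}(o)$ is
a ball in both manifolds, and $d=d'$ on $B_{20r}(o)$.
Take any $\de>d_H(\D_F(M),\D'_F(M'))$. We may assume that $\de$ is less than a
small constant, since $d_{GH}(M,M')\le D$. Put $s=\de^{2/3}$ and $\eta=\de^{1/3}$.

Write $x\sim x'$ if $\|\D_F(x)-\D'_F(x')\|<\de$. Every point of either manifold is
related to a point of the other. If $x\sim x'$ and $y\sim y'$, then by part~(1)
\be\label{e:rough}
 |xy|\le C(|x'y'|+\de),\qquad |x'y'|\le C(|xy|+\de).
\ee
We claim that moreover
\be\label{e:step}
 |xy|\le|x'y'|+C\de\qquad\text{if } |x'y'|\le s.
\ee

Fix $x\sim x'$ and let $\xi\in\Sigma_x$. The excess of $x'$ in $M'$ for the pair
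$p_\xi,q_\xi$ is at most~$\de$. Also
$d'(x',p_\xi)\ge D'_{x'}(p_\xi,m)\ge3r-\de\ge2r$, where $m\in F$ is the point of
$[p_\xi x]$ at distance $3r$ from~$p_\xi$. So Lemma~\ref{l:variation} applies to
this pair at both $x$ and~$x'$. Let $\xi'=\ovr{x'p_\xi}\in S_{x'}M'$.
Fix one vector $\zeta\in\Sigma_x$, with its counterpart~$\zeta'$.

Given $u'\in T_{x'}M'$ with $|u'|\le1$, let $y'=\exp_{x'}(su')$ and take any
$y\sim y'$. Write $y=\exp_x(su)$ with $s|u|=|xy|$; then $|u|\le C$ by \eqref{e:rough}.
Lemma~\ref{l:variation}, with $Cs$ in place of $s$, gives
$$
 D_x(p_\xi,p_\zeta)-D_y(p_\xi,p_\zeta)=s\langle u,\xi-\zeta\rangle+O(\de),
$$
and likewise in $M'$. The two left-hand sides differ by at most $2\de$, so
\be\label{e:pairing}
 \langle u,\xi-\zeta\rangle=\langle u',\xi'-\zeta'\rangle+O(\eta),
 \qquad \xi\in\Sigma_x.
\ee

Apply this to an orthonormal basis $u'_1,\dots,u'_n$ of $T_{x'}M'$.
The resulting vectors $u_j$ satisfy $c\le|u_j|\le C$ by \eqref{e:rough}.
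Define $A\co T_xM\to T_{x'}M'$ by $Av=\sum_j\langle u_j,v\rangle u'_j$.
Then $c\le\|A\|\le C$, and \eqref{e:pairing} gives
\be\label{e:affine}
 \xi'-\zeta'=A(\xi-\zeta)+O(\eta),\qquad\xi\in\Sigma_x.
\ee
Put $w=\zeta'-A\zeta$. The polynomial $|A\xi+w|^2-1$ is $O(\eta)$ on $\Sigma_x$,
hence on $S_xM$ by Lemma~\ref{l:norming}. Its even and odd parts give
$$
 |A\xi|^2=1-|w|^2+O(\eta),\qquad \langle A\xi,w\rangle=O(\eta),\qquad \xi\in S_xM.
$$
Since $\|A\|\ge c$ and $\eta$ is small, the first relation shows that $A$ is
invertible with $\|A^{-1}\|\le C$. The second then gives $w=O(\eta)$,
and the first gives $\|A\|=1+O(\eta)$.

For an arbitrary pair $u,u'$ as above, \eqref{e:pairing} and \eqref{e:affine} yield
$\langle u-A^*u',\xi-\zeta\rangle=O(\eta)$ on~$\Sigma_x$.
By \eqref{e:linear}, $u=A^*u'+O(\eta)$, so $|u|\le|u'|+C\eta$.
Multiplying by $s$ proves \eqref{e:step}.

Finally, let $x\sim x'$ and $y\sim y'$ be arbitrary. Divide $[x'y']$ into
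$\lceil D/s\rceil$ equal parts and choose a related point of $M$ for each
intermediate division point. Summing \eqref{e:step} gives $|xy|\le|x'y'|+C\eta$.
The same holds with $M$ and $M'$ interchanged. Thus the correspondence $\sim$ has
distortion at most $C\eta$. The Gromov--Hausdorff distance is at most half the
distortion of any correspondence \cite[Theorem 7.3.25]{BBI}, so
$d_{GH}(M,M')\le C\de^{1/3}$. \qed

\end{document}
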